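\documentclass[]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Strong Continuity on the Besov Spaces]
{Strong Continuity of Composition Semigroups on the Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<2$. We characterize the semigroups $\{\phi_t\}$ of analytic self-maps of the disk whose composition operators $C_t$ form a strongly continuous semigroup on the Besov space $\B_p$. The condition involves only the lengths of the cross-sections of the Koenigs domain, and no bound on the operators is assumed. Strong continuity can fail even when $C_t$ is compact for every $t>0$ and $\phi_t$ tends to the identity map in $\B_p$. We also answer a question of Anderson, Jovovic and Smith: for their example, the maximal closed subspace of strong continuity $[\phi_t,\B_p]$ does not exist. For two classes of Koenigs domains we determine when this subspace exists, and find that it is then $\B_p$ or the space of constants. Outside these classes it can have any finite dimension.
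\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and $H(\D)$ the space of functions analytic there. By a semigroup we mean a family $\{\phi_t\}_{t\ge0}$ of analytic self-maps of $\D$, jointly continuous in $(t,z)$, such that $\phi_0$ is the identity and $\phi_{s+t}=\phi_s\circ\phi_t$. We exclude the trivial case in which every $\phi_t$ is the identity. The associated composition operators are $C_tf=f\circ\phi_t$, and the semigroup \textit{acts} on a Banach space $X\subset H(\D)$ when each $C_t$ is bounded on $X$.

Berkson and Porta \cite{BP} proved that $\{C_t\}$ is always strongly continuous on the Hardy spaces $H^p$, $1\le p<\infty$, and Siskakis \cite{Sis} proved the same for the Dirichlet space. This paper concerns the Besov spaces $\B_p$, which consist of the $f\in H(\D)$ with
$$
\|f\|_p^p=\int_\D|f'(z)|^p(1-|z|^2)^{p-2}\,dA(z)<\infty
$$
and are normed by $|f(0)|+\|f\|_p$.

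\subsection{Subspaces of strong continuity}
Call a closed subspace $Y\subset X$ \textit{admissible} if $C_tY\subset Y$ for all $t\ge0$ and $\|C_tf-f\|_X\to0$ as $t\to0^+$ for all $f\in Y$. An admissible subspace that contains all the others is called the maximal subspace of strong continuity and is denoted by $[\phi_t,X]$. The notion comes from \cite{Bla}. In particular, $[\phi_t,X]=X$ means that $\{C_t\}$ is a strongly continuous semigroup on $X$. Chalmoukis and Moreno \cite{CM} recently studied $[\phi_t,X]$ for a large scale of nonseparable spaces, on which the operators $C_t$ are automatically bounded.

The Besov spaces were treated by Anderson, Jovovic and Smith \cite{AJS}, whose paper is the starting point of this one. They proved that $[\phi_t,\B_p]=\B_p$ for every semigroup when $p\ge2$. For $1<p<2$ they showed that, \textit{under the hypothesis}
\begin{align}\label{hyp}
\sup_{0\le t\le1}\|C_t\|<\infty,
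\end{align}
one has $[\phi_t,\B_p]=\B_p$ exactly when $\|\phi_t(z)-z\|_p\to0$. They also constructed a semigroup that lies in $\B_p$ but does not act on $\B_p$, and left open whether $[\phi_t,\B_p]$ exists for it.

Our main result, Theorem \ref{main}, is a characterization with no hypothesis on the operators. Every semigroup is modeled by the translations $w\mapsto w+t$ of a plane domain $U$, described in Section \ref{models}. Write $U_s=\{y\in\R: s+iy\in U\}$, and for an open set $E\subset\R$ put
$$
\kappa_p(E)=\sum_J|J|^{p-1},
$$
where $J$ runs over the component intervals of $E$. We prove that, for $1<p<2$, $[\phi_t,\B_p]=\B_p$ if and only if
\begin{align}\label{crit}
\sup\left\{\frac1{|I|^p}\int_x^{x+|I|}\kappa_p(I\cap U_s)\,ds\ :\ x\in\R,\ I\subset U_{x+1},\ |I|<1\right\}<\infty .
\end{align}
Here and below $I$ denotes an open interval.

It is natural to hope that (\ref{hyp}) could simply be weakened to the assumption that $\{\phi_t\}$ acts on $\B_p$. This is false. Theorem \ref{compact} gives a single semigroup such that, for all $1<p<2$, the operators $C_t$, $t>0$, are compact on $\B_p$ and $\|\phi_t(z)-z\|_p\to0$, but $\{C_t\}$ is not strongly continuous.

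We then turn to the existence of $[\phi_t,\B_p]$. Theorem \ref{slit} settles the matter for a class of radial slit domains, and as a special case $[\phi_t,\B_p]$ does not exist for the example of \cite{AJS}; see Corollary \ref{answer}. Theorem \ref{jordan} does the same for bounded Jordan Koenigs domains. In both classes $[\phi_t,\B_p]$, when it exists, is $\B_p$ or the space $\C$ of constants. That is not a general rule: Theorem \ref{finite} shows that every finite dimension occurs. We do not obtain an existence criterion that covers all semigroups.

\vskip .2in

{\it Conventions.} From now on $1<p<2$. We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. The constants may depend on $p$ and on the semigroup. Dependence on a function or a further parameter is shown by a subscript. We always write $w=x+iy$. The disk with center $w$ and radius $r$ is $B(w,r)$, and $\delta_V(w)=\dist(w,\C\setminus V)$. Squares are open and have sides parallel to the axes.

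\section{Background}

\subsection{Koenigs models}\label{models}
The following facts can be found in \cite{BP} and \cite{BCDM}. A semigroup has a generator $G=\partial_t\phi_t|_{t=0}$ and a univalent Koenigs function $h$, and one of two cases occurs:
\begin{enumerate}
\item[(N)] $h\circ\phi_t=h+t$;
\item[(E)] $h\circ\phi_t=e^{-\lambda t}h$, where $\lambda\ne0$ and $\Re\lambda\ge0$, and $h$ vanishes at the common fixed point $\tau\in\D$ of the $\phi_t$.
\end{enumerate}
In case (E) with $\tau=0$ we have $G(z)=-zP(z)$, where $\Re P\ge0$. The Koenigs domain is $\Omega=h(\D)$.

In case (N) we set $U=\Omega$, $\sigma=h^{-1}$ and $\Sigma=\C$. In case (E) we set
$$
U=\{w:e^{-\lambda w}\in\Omega\},\qquad \sigma(w)=h^{-1}(e^{-\lambda w}),\qquad \Sigma=\{w:|\Im(\lambda w)|<\pi\},
$$
so that $U$ and $\sigma$ have period $2\pi i/\lambda$ and $\Sigma$ is a period strip. In both cases $U\neq\C$,
$$
U+t\subset U\quad\text{and}\quad\phi_t(\sigma(w))=\sigma(w+t),\qquad t\ge0,
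$$
and $\sigma$ maps $U\cap\Sigma$ univalently onto a subset of $\D$ of full area. Since $\sigma'=G\circ\sigma$, the domain $U$ is the range of a primitive of $1/G$, multivalued in case (E). We abbreviate
$$
\delta=\delta_U,\qquad \rho=\frac{1-|\sigma|^2}{|\sigma'|},\qquad d\nu=\delta^{p-2}\chi_U\,dA .
$$
Note that $\delta$ is $1$-Lipschitz on $\C$ and is a nondecreasing function of $x$.

\begin{lem}\label{rho}
We have $\rho\ge\delta$ on $U$, and $\rho\lesssim_R\delta$ where $0<\delta\le R$. Also, for $w\in U$,
$$
\rho(w)\le\rho(w+t),\quad t\ge0,\qquad\text{and}\qquad\rho(w+t)\lesssim\rho(w)+1,\quad 0\le t\le1.
$$
\end{lem}

\begin{proof}
The Schwarz--Pick lemma, applied to $\sigma$ on $B(w,\delta(w))$ and to $\phi_t$, gives $\rho\ge\delta$ and $\rho(w)\le\rho(w+t)$. For the other two estimates we use Koebe's inequality $(1-|z|^2)|h'(z)|\approx\delta_\Omega(h(z))$ \cite[Cor.~1.4]{Pom}. In case (N) it says that $\rho\approx\delta$, and both estimates follow. In case (E) it says that $\rho(w)\approx\delta_\Omega(\zeta)/|\zeta|$, where $\zeta=e^{-\lambda w}$. It remains to observe that
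$$
\delta_\Omega(\zeta)\le|\zeta|\big(e^{|\lambda|\delta(w)}-1\big)\qquad\text{and}\qquad\delta_\Omega(e^{-\lambda t}\zeta)\le\delta_\Omega(\zeta)+2|\zeta|.\qedhere
$$
\end{proof}

Our examples are built in the reverse direction. Let $U\ne\C$ be an open set of period $2\pi i$ that contains a right half-plane and satisfies $U+t\subset U$ for $t\ge0$. Then $\Omega=\{0\}\cup\{e^{-w}:w\in U\}$ is starlike. If $h$ is a Riemann map onto $\Omega$ with $h(0)=0$, we call $\phi_t=h^{-1}(e^{-t}h)$ \textit{the semigroup associated with $U$}. It is of type (E) with $\lambda=1$. The distortion theorem gives $|h'(z)|\gtrsim1-|z|$, so for such a semigroup
\begin{align}\label{koebe}
(1-|\sigma(w)|)^2\lesssim e^{-x}\rho(w),\qquad w\in U.
\end{align}

\subsection{Cross-sections}
The sets $U_s$ increase with $s$. This allows us to compute $\nu$ from one-dimensional data.

\begin{lem}\label{slice}
If $Q=(x,x+\ell)\times I$ is a square of side $\ell$, then
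$$
\ell^p+\nu(Q)\approx\ell^p+\int_x^{x+\ell}\kappa_p(I\cap U_s)\,ds,
$$
with constants that depend only on $p$.
\end{lem}

\begin{proof}
Let $V=Q\cap U$, and let $d(w)$ be the distance from $w\in V$ to $\C\setminus V$ in the maximum norm of $\R^2$. Since $d\approx\min\{\delta,\delta_Q\}$ and $\int_Q\delta_Q^{p-2}dA\approx\ell^p$, we may replace $\nu(Q)$ by $\int_Vd^{p-2}dA$.

Because the cross-sections increase, $d(s+iy)>r$ if and only if
$$
x+r<s<x+\ell-r\qquad\text{and}\qquad[y-r,y+r]\subset I\cap U_{s-r}.
$$
Let $J$ run over the components of $I\cap U_s$. For $2r<\ell$ the set $\{d>r\}$ therefore has area $\int_x^{x+\ell-2r}\sum_J(|J|-2r)_+\,ds$, and for $2r\ge\ell$ it is empty. The area of $V$ is $\int_x^{x+\ell}\sum_J|J|\,ds$. Subtracting, we get
$$
A(\{w\in V:d(w)\le r\})=\int_x^{x+\ell}\sum_J\min\{|J|,2r\}\,ds+e(r),
$$
where $0\le e(r)\le\ell\min\{\ell,2r\}$. Multiply by $(2-p)r^{p-3}$ and integrate over $r>0$. The left side becomes $\int_Vd^{p-2}dA$, and the lemma follows from
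$$
(2-p)\int_0^\infty r^{p-3}\min\{L,2r\}\,dr=\frac{2^{2-p}}{p-1}\,L^{p-1}.\qedhere
$$
\end{proof}

\subsection{The spaces $\B_p$}
The space $\B_p$ is M\"obius invariant, the polynomials are dense in it, and $(1-|z|^2)|f'(z)|\lesssim\|f\|_p$; see \cite{AFP}. It is reflexive, being isomorphic to a closed subspace of an $L^p$ space. Hence a bounded sequence in $\B_p$ that converges pointwise converges weakly.

For $f\in H(\D)$ we always write $g=f\circ\sigma$. The change of variable $z=\sigma(w)$ gives
\begin{align}\label{norm}
\|C_tf\|_p^p=\int_{U\cap\Sigma}|g'(w+t)|^p\rho(w)^{p-2}\,dA(w),\qquad t\ge0.
\end{align}
By periodicity, $\Sigma$ may be replaced by any of its translates. Since $|f(\phi_t(0))|\lesssim|f(0)|+\|f\|_p$ for $0\le t\le1$, only seminorms matter in estimating $\|C_t\|$.

The next lemma is a known consequence of reflexivity; compare \cite[Section 3]{GY} and \cite{Kr}.

\begin{lem}\label{adm}
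A closed subspace $Y\subset\B_p$ that is invariant under every $C_t$ is admissible if and only if $\sup_{0\le t\le t_0}\|C_t|_Y\|<\infty$ for some, equivalently every, $t_0>0$.
\end{lem}

\begin{proof}
Each $C_t|_Y$ is bounded by the closed graph theorem, and the semigroup law shows that the choice of $t_0$ is immaterial. Necessity follows from the uniform boundedness principle. Conversely, if the norms are locally bounded, then $t\mapsto C_tf$ is weakly continuous for each $f\in Y$. A weakly continuous semigroup on a Banach space is strongly continuous \cite[Theorem I.5.8]{EN}.
\end{proof}

We will also use that the sum of an admissible subspace and a finite-dimensional invariant subspace of $\B_p$ is admissible.

\section{Strong continuity on $\B_p$}

We begin by estimating the norm of a single operator. For $a\in U$ let $Q_a$ be the square with center $a$ and side $2\delta(a)/3$, so that
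$$
B(a,\delta(a)/3)\subset Q_a\subset B(a,\delta(a)/2).
$$
Define
$$
U^*=\{a:0<\delta(a)<3/2\}\qquad\text{and}\qquad m_t(a)=\frac{\nu(Q_a-t)}{\delta(a)^p}.
$$
The proof below is the standard Carleson measure argument \cite{Lu}, carried out on $U$. Carleson measures were applied to this problem in \cite{AJS}, and the weight $\delta^{p-2}$ appears in Walsh's description of the univalent functions in $\B_p$ \cite{Wa}.

\begin{prop}\label{single}
For $0\le t\le1$ and $f\in\B_p$,
\begin{align}\label{upper}
\|C_tf\|_p^p\lesssim\|f\|_p^p+\int_{U^*\cap\Sigma}|g'|^p\,m_t\,\rho^{p-2}\,dA .
\end{align}
Moreover $1+\|C_t\|^p\approx1+\sup_{U^*}m_t$, where both sides may be infinite. The constants do not depend on $t$.
\end{prop}

\begin{proof}
If $\delta(w)\ge1/8$, then $\rho(w+t)\lesssim\rho(w)$ by Lemma \ref{rho}. Such points therefore contribute at most a constant times $\|f\|_p^p$ to (\ref{norm}).

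Suppose that $0<\delta(w)<1/8$, and put $b=w+t$, so that $\delta(b)<9/8$. Every $a\in B(b,\delta(b)/4)$ satisfies $\frac34\delta(b)<\delta(a)<\frac54\delta(b)$, and hence $a\in U^*$ and $b\in Q_a$. As $|g'|^p$ is subharmonic,
$$
|g'(w+t)|^p\lesssim\int_{U^*}\chi_{Q_a}(w+t)\,|g'(a)|^p\,\delta(a)^{-2}\,dA(a).
$$
Since $\rho^{p-2}\le\delta^{p-2}$, it suffices to integrate the right side over $w\in\Sigma$ against $d\nu(w)$. In case (E) nothing changes when the same period is added to $a$ and $w$, so we may integrate over $a\in\Sigma$ and $w\in\C$ instead. The result is
$$
\int_{U^*\cap\Sigma}|g'(a)|^p\,\delta(a)^{-2}\,\nu(Q_a-t)\,dA(a).
$$
Since $\delta\approx\rho$ on $U^*$, this proves (\ref{upper}), and with it the upper bound for $\|C_t\|$.

For the lower bound, fix $a\in U^*$ and let $f$ be an automorphism of $\D$ with $f(\sigma(a))=0$. Its norm in $\B_p$ is bounded independently of $a$, and $|g'|=(1-|g|^2)/\rho$. The Schwarz lemma on $B(a,\delta(a))$ gives $|g|\le1/2$ on $Q_a$, so $|g'|\gtrsim1/\delta(a)$ there. On $(Q_a-t)\cap U$ we have $\delta\le9/4$, and so $\rho\approx\delta$. Finally, in case (E) the square $Q_a-t$ meets a bounded number of period strips. Hence (\ref{norm}) gives $m_t(a)\lesssim\|C_tf\|_p^p\lesssim\|C_t\|^p$.
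\end{proof}

Proposition \ref{single} decides which semigroups act on $\B_p$. For a fixed $t$ it tests only squares of one size at each point. Letting $t$ vary brings in all smaller squares, and this gives the main theorem.

\begin{thm}\label{main}
Let $1<p<2$. For any semigroup $\{\phi_t\}$ the following are equivalent:
\begin{enumerate}
\item[(1)] $[\phi_t,\B_p]=\B_p$;
\item[(2)] $\{\phi_t\}$ acts on $\B_p$ and $\sup_{0\le t\le1}\|C_t\|<\infty$;
\item[(3)] the domain $U$ satisfies \textup{(\ref{crit})}.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{adm} shows that (1) and (2) are equivalent.

Assume (3), and let $a\in U^*$ and $0\le t\le1$. Write $Q_a-t=(x,x+|I|)\times I$, where $|I|=2\delta(a)/3<1$. The closure of $Q_a$ lies in $U$, so $I\subset U_{x+t}\subset U_{x+1}$. By (\ref{crit}) and Lemma \ref{slice}, $m_t(a)\lesssim1$. Now (2) follows from Proposition \ref{single}.

Assume (2), so that $m_t(a)\lesssim1$ for $a\in U^*$ and $0\le t\le1$. Let $I\subset U_{x+1}$ with $|I|<1$, and let $Q=(x,x+|I|)\times I$. Then $Q+1\subset U$. For $b\in Q$ put $r=\delta_Q(b)$, and let $Q'_b$ be the square with center $b$ and side $2r/3$. We claim that
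\begin{align}\label{claim}
\nu(Q'_b)\lesssim r^p .
\end{align}
If $\delta(b)\ge r$, then $\delta\ge r/2$ on $Q'_b$ and the claim is clear. Otherwise $\delta(b)<r\le\delta(b+1)$, so there is a $t\in(0,1]$ with $\delta(b+t)=r$. Then $b+t\in U^*$ and $Q'_b=Q_{b+t}-t$, so (\ref{claim}) is the bound $m_t(b+t)\lesssim1$.

A point $w\in Q$ belongs to $Q'_b$ for every $b\in B(w,\delta_Q(w)/4)$, and for these $b$ we have $\delta_Q(b)\approx\delta_Q(w)$. By Fubini's theorem and (\ref{claim}),
$$
\nu(Q)\lesssim\int_Q\frac{\nu(Q'_b)}{\delta_Q(b)^2}\,dA(b)\lesssim\int_Q\delta_Q^{p-2}\,dA\approx|I|^p.
$$
Lemma \ref{slice} turns this into (\ref{crit}).
\end{proof}

The criterion is easy to apply. Since $\kappa_q(I\cap U_s)\le|I|^{q-p}\kappa_p(I\cap U_s)$ for $p<q<2$, strong continuity on $\B_p$ implies strong continuity on $\B_q$. If $U$ is convex, then (\ref{crit}) holds for every $p$.

Suppose next that $U=\{w:x>\psi(y)\}$ with $\psi$ continuous. The number of components of $I\cap U_s$ is at most $1+\#\{y\in I:\psi(y)=s\}$. Banach's indicatrix formula $\int_\R\#\{y\in I:\psi(y)=s\}\,ds=\Var_I\psi$ then gives
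\begin{align}\label{var}
\int_x^{x+|I|}\kappa_p(I\cap U_s)\,ds\le|I|^{p-1}\big(|I|+\Var_I\psi\big).
\end{align}
So (\ref{crit}) holds for every $p$ if $\psi$ is Lipschitz. A function $\psi$ that just fails to be Lipschitz provides the first example announced in the Introduction.

\begin{thm}\label{compact}
There is a semigroup, whose Koenigs domain is a bounded Jordan domain, such that for every $p\in(1,2)$:
\begin{enumerate}
\item[(1)] $C_t$ is compact on $\B_p$ for all $t>0$;
\item[(2)] $\|\phi_t(z)-z\|_p\to0$ as $t\to0^+$;
\item[(3)] $\limsup_{t\to0^+}\|C_t\|=\infty$, so $\{C_t\}$ is not strongly continuous on $\B_p$.
\end{enumerate}
\end{thm}

\begin{proof}
For $n\ge1$ let $I_n=(2^{-n},2^{1-n})$ and
$$
\psi(y)=2n\,\dist\big(y,\,n^{-1}2^{-n}\Z\big),\qquad y\in I_n.
$$
Over $I_n$ the graph of $\psi$ consists of $n$ teeth of height $2^{-n}$. Put $\psi=0$ on the rest of $[-\pi,\pi]$, and extend $\psi$ with period $2\pi$. Let $\{\phi_t\}$ be the semigroup associated with $U=\{w:x>\psi(y)\}$. Since $\psi$ is continuous, $\Omega$ is a bounded Jordan domain and $e^{-t}\overline\Omega\subset\Omega$ for $t>0$.

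We have $I_n\subset U_1$. For $0<s<|I_n|$ the set $I_n\cap U_s$ has $n+1$ components, each of length at least $s/(2n)$. Therefore
$$
\int_0^{|I_n|}\kappa_p(I_n\cap U_s)\,ds\gtrsim n^{2-p}|I_n|^p .
$$
Thus (\ref{crit}) fails, and (3) follows from Theorem \ref{main} and the semigroup law.

On the other hand, if $|I|<1$, then
$$
\Var_I\psi\le\sum_{n\ge1}2n\min\{|I|,2^{-n}\}\lesssim|I|\log^2\frac2{|I|}.
$$
By (\ref{var}) and Lemma \ref{slice}, $m_t(a)\lesssim\log^2(3/\delta(a))$ for $a\in U^*$, uniformly in $t$. Since $U$ lies in the right half-plane, (\ref{koebe}) and Lemma \ref{rho} give $\delta(a)\gtrsim(1-|\sigma(a)|)^2$ on $U^*$. Taking $f(z)=z$ in (\ref{upper}) and returning to the disk, we find that
\begin{align}\label{bdd}
\sup_{0\le t\le1}\|\phi_t\|_p^p\lesssim1+\int_\D(1-|z|^2)^{p-2}\log^2\frac2{1-|z|}\,dA(z)<\infty .
\end{align}

For $0<t\le1$ the set $\phi_t(\D)$ is relatively compact in $\D$, and
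$$
\|C_tf\|_p\le\|\phi_t\|_p\sup_{\phi_t(\D)}|f'|.
$$
So $C_t$ is compact by Montel's theorem. The semigroup law extends this to all $t>0$, which proves (1).

By Carath\'eodory's theorem $h^{-1}$ is uniformly continuous on $\Omega$, so $F_t(z)=\phi_t(z)-z$ tends to $0$ uniformly on $\D$. Choose $q\in(1,p)$. Since $(1-|z|^2)|F_t'(z)|\le\|F_t\|_\infty$, we have
$$
\|F_t\|_p^p\le\|F_t\|_q^q\,\|F_t\|_\infty^{p-q}.
$$
Now (2) follows from (\ref{bdd}) with $q$ in place of $p$.
\end{proof}

\begin{rem}
It is remarked in \cite[Section 2]{GY} that a semigroup of bounded composition operators on a reflexive space of analytic functions is strongly continuous. Theorem \ref{compact} shows that this remark requires the norms to be locally bounded in $t$, as is assumed in \cite{Kr}.
\end{rem}

\section{The maximal subspace in $\B_p$}

We first record a simple way in which $[\phi_t,\B_p]$ can collapse.

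\begin{lem}\label{const}
Suppose that $\{\phi_t\}$ is of type \textup{(E)} with $\Re\lambda>0$, and that some bounded set has infinite $\nu$-measure. If $C_tf\in\B_p$ for all $t\ge0$, then $f$ is constant. In particular $[\phi_t,\B_p]=\C$.
\end{lem}

\begin{proof}
By compactness there is a point $w_0$ all of whose neighborhoods have infinite $\nu$-measure. For all large $t$ we have $w_0+t\in U$. If $g'(w_0+t)\ne0$, then $\|C_tf\|_p=\infty$ by (\ref{norm}) and Lemma \ref{rho}. Hence $g'$ vanishes on a half-line, and $f$ is constant.
\end{proof}

Let $K\subset\R$ be a nonempty closed set of period $2\pi$ and measure zero, and let
$$
U(K)=\C\setminus\{w:x\le0,\ y\in K\}.
$$
The corresponding Koenigs domain is the plane with the rays $\{re^{-iy}:r\ge1\}$, $y\in K$, removed.

\begin{thm}\label{slit}
Let $\{\phi_t\}$ be the semigroup associated with $U(K)$.
\begin{enumerate}
\item[(1)] If $\kappa_p((0,2\pi)\setminus K)=\infty$, then $[\phi_t,\B_p]=\C$.
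\item[(2)] If $\kappa_p(I\setminus K)\lesssim|I|^{p-1}$ for all $I$ with $|I|<1$, then $[\phi_t,\B_p]=\B_p$.
\item[(3)] In all other cases $\{\phi_t\}\subset\B_p$, no $C_t$ with $t>0$ is bounded on $\B_p$, and $[\phi_t,\B_p]$ does not exist.
\end{enumerate}
\end{thm}

\begin{proof}
Put $d(y)=\dist(y,K)$. Then $\delta(w)=d(y)$ for $x\le0$, while
$$
\max\{x,d(y)\}\le\delta(w)\le x+\pi,\qquad x>0.
$$
The function $d^{p-2}$ is integrable over $(0,2\pi)\setminus K$ exactly when $\kappa_p((0,2\pi)\setminus K)<\infty$. So (1) follows from Lemma \ref{const}. Next, $U_s=\R\setminus K$ for $s\le0$ and $U_s=\R$ for $s>0$. Hence the condition in (2) implies (\ref{crit}), and the choice $x=-|I|$ shows that it is also implied by (\ref{crit}). This proves (2), and shows that $\B_p$ is not admissible in case (3).

Consider case (3). As $U$ has full measure in $\C$, (\ref{norm}) can be written
$$
\|C_tf\|_p^p=\int_\Sigma|g'(w)|^p\rho(w-t)^{p-2}\,dA(w).
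$$
By Lemma \ref{rho} this is a nondecreasing function of $t$. If $C_{t_0}$ were bounded for some $t_0>0$, the norms $\|C_t\|$ would be bounded on $[0,t_0]$, contrary to Lemma \ref{adm}.

We have $\rho(w-t)\ge d(y)$ almost everywhere, and $\rho(w)\approx d(y)$ for $x\le0$. Therefore
\begin{align}\label{allt}
\sup_{t\ge0}\|C_tf\|_p^p\lesssim\|f\|_p^p+\int_{-\pi}^{\pi}\int_0^\infty|g'(x+iy)|^p\,dx\;d(y)^{p-2}\,dy .
\end{align}
If $f$ is a polynomial, then (\ref{koebe}) and $\rho\ge x$ give
$$
|g'|\lesssim_f|\sigma'|=\frac{1-|\sigma|^2}{\rho}\lesssim(xe^x)^{-1/2},\qquad x>0.
$$
Because $p<2$ and $d^{p-2}$ is integrable over a period, the right side of (\ref{allt}) is finite. In particular $\phi_t\in\B_p$ for all $t$.

For $s>0$ let
$$
Y_s=\{f\in\B_p: g\text{ extends analytically to }U\cup\{x>-s\}\}.
$$
Let $f\in Y_s$, and let $B$ be a disk of radius at most $1$ contained in $\{x>-s\}$. The set $B\setminus U$ has area zero, and $\rho$ is bounded on $B\cap U$. Hence
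$$
\int_B|g'|^p\,dA\lesssim_B\|f\|_p^p,
$$
with a constant that is unchanged by vertical translation of $B$. By subharmonicity, convergence in $\B_p$ of a sequence from $Y_s$ forces the corresponding functions $g'$ to converge locally uniformly on $\{x>-s\}$. So $Y_s$ is closed. The same estimate gives $|g'|\lesssim_s\|f\|_p$ on the line $x=0$. Now $g'$ is an analytic function of $\zeta=e^{-w}$ in $|\zeta|<e^s$ that vanishes at $\zeta=0$, so the Schwarz lemma gives
$$
|g'(w)|\lesssim_se^{-x}\|f\|_p,\qquad x\ge0.
$$
By (\ref{allt}), $\|C_tf\|_p\lesssim_s\|f\|_p$ for all $t\ge0$. Since $g(\cdot+t)$ is again analytic on $U\cup\{x>-s\}$, the subspace $Y_s$ is invariant. By Lemma \ref{adm} it is admissible.

Finally, let $f$ be a polynomial. Then $C_sf\in Y_s$, and these functions are bounded in $\B_p$, so $C_sf\to f$ weakly as $s\to0^+$. A closed subspace containing every $Y_s$ therefore contains the polynomials and equals $\B_p$. As $\B_p$ is not admissible, $[\phi_t,\B_p]$ does not exist.
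\end{proof}

The condition in (2) is Aikawa's condition with exponent $2-p$. It holds exactly when the Assouad dimension of $K\cap[0,2\pi]$ is less than $p-1$; see \cite[Section 3]{DILTV}. We will not need this fact.

\begin{cor}\label{answer}
For the semigroup in $\B_p$ constructed in \cite{AJS} that does not act on $\B_p$, the subspace $[\phi_t,\B_p]$ does not exist.
\end{cor}

\begin{proof}
That semigroup is the one associated with $U(K)$, where $K$ consists, modulo $2\pi$, of $0$ and the points $\pm\theta_n$ with $\theta_n=\sum_{k\ge n}k^{-4/(p-1)}$, $n\ge1$. Here
$$
\kappa_p((0,\theta_n)\setminus K)=\sum_{k\ge n}k^{-4}\approx n^{-3}\qquad\text{and}\qquad\theta_n^{p-1}\approx n^{p-5}.
$$
Thus $\kappa_p((0,2\pi)\setminus K)$ is finite, while the ratio of these two quantities is comparable to $n^{2-p}$ and is unbounded. We are in case (3) of Theorem \ref{slit}.
\end{proof}

The same three alternatives occur for Jordan domains, for a different reason.

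\begin{thm}\label{jordan}
Suppose that $\{\phi_t\}$ is of type \textup{(E)} with $\Re\lambda>0$, and that $\Omega$ is a bounded Jordan domain.
\begin{enumerate}
\item[(1)] If $h\notin\B_p$, then $[\phi_t,\B_p]=\C$.
\item[(2)] If \textup{(\ref{crit})} holds, then $[\phi_t,\B_p]=\B_p$.
\item[(3)] In all other cases every admissible subspace is properly contained in another, and so $[\phi_t,\B_p]$ does not exist.
\end{enumerate}
\end{thm}

\begin{proof}
Apply (\ref{norm}) with $t=0$ and $f=h$, so that $g(w)=e^{-\lambda w}$. The part of $U\cap\Sigma$ where $|g|<\delta_\Omega(0)/2$ corresponds to a relatively compact subset of $\D$ and contributes a finite amount. The remaining part is a bounded set. If $h\notin\B_p$, this set has infinite $\nu$-measure, and Lemma \ref{const} gives (1). Part (2) is contained in Theorem \ref{main}.

For (3), we show that the polynomials in $h$ are dense in $\B_p$ whenever $h\in\B_p$. Conjugating by an automorphism, we may assume that $\tau=0$. Let $M$ be the closure in $L^p((1-|z|^2)^{p-2}dA)$ of the functions $q(h)h'$, where $q$ is a polynomial. By the theorems of Carath\'eodory and Mergelyan, $z$ is a uniform limit on $\D$ of polynomials in $h$. Hence $bh'\in M$ for every polynomial $b$, and by dominated convergence for every $b\in H^\infty$.

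Differentiating (E) at $t=0$ gives $zPh'=\lambda h$. Since $z/h$ is bounded and $\Re P\ge0$, for each $\eps>0$ the function
$$
b_\eps=\frac z{\lambda h}\cdot\frac P{1+\eps P}
$$
is bounded. Moreover $b_\eps h'=1/(1+\eps P)$ tends to $1$ boundedly as $\eps\to0$. So $f'=\lim_{\eps\to0}f'b_\eps h'\in M$ for every polynomial $f$, and the density follows.

In case (3) an admissible subspace $Y$ is not all of $\B_p$, so $h^n\notin Y$ for some $n\ge0$. Since $h^n\in\B_p$ and $C_th^n=e^{-n\lambda t}h^n$, the larger space $Y+\C h^n$ is admissible.
\end{proof}

The semigroup of Theorem \ref{compact} falls under case (3): Lemma \ref{const} and the proof of (1) show that $h\in\B_p$. So $[\phi_t,\B_p]$ can fail to exist even when $\{\phi_t\}$ acts on $\B_p$.

Our last example shows that the three alternatives above are not the only ones. The domain has a very thin channel, along which $\nu$ is concentrated near the negative integers. This makes the norm behave like a sum over integer samples, and such a norm is not stable under translation.

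\begin{thm}\label{finite}
Let $1<p<2$ and let $N\ge0$ be an integer. There is a semigroup for which
$$
[\phi_t,\B_p]=\operatorname{span}\{1,h,\dots,h^N\}.
$$
\end{thm}

\begin{proof}
Put $\gamma=N+\frac12$ and $M_k=k^pe^{-p\gamma k}$. Fix $\beta>2p/(p-1)$, so that $\beta>4$, and let $\eps_k=\exp(-\beta^k)$ for $k\ge0$. Then $\eps_k=\eps_{k-1}^\beta<\eps_{k-1}/20$. Since $M_k/\eps_k^p\to\infty$, we can choose positive integers $n_k$ with $n_k^{2-p}\eps_k^p\approx M_k$, $k\ge1$. Let $R_k$ be the rectangle $\{-k<x\le-k+1,\ |y|<\eps_k\}$ with the $n_k$ segments
$$
\Big\{-k<x\le-k+\eps_k,\ \ y=\frac{\eps_k}2\Big(1+\frac j{n_k}\Big)\Big\},\qquad0\le j<n_k,
$$
removed. Let $U$ be the union of the half-plane $\{x>0\}$ and the sets $R_k+2\pi im$, where $k\ge1$ and $m\in\Z$. This set is open, contains $\R$, and satisfies $U+t\subset U$. Let $\{\phi_t\}$ be the associated semigroup.

Let $D_k$ be the square with center $-k$ and side $4\eps_k$. Its cross-sections with $U$ are single intervals, except when $-k<s\le-k+\eps_k$. In that range they consist of $n_k$ intervals of length $\eps_k/(2n_k)$ and one of length $3\eps_k/2$. Clearly $\nu(D_k)\gtrsim\eps_k^p$, so Lemmas \ref{rho} and \ref{slice} give
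\begin{align}\label{mass}
\mu_k:=\int_{D_k\cap U}\rho^{p-2}\,dA\approx\nu(D_k)\approx M_k .
\end{align}
On $R_k\setminus D_k$ we have $\delta\ge\eps_k-|y|$, and hence
\begin{align}\label{thin}
\nu(R_k\setminus D_k)\lesssim\eps_k^{p-1}.
\end{align}
The rest of $U\cap\Sigma$ is the half-strip $\Sigma\cap\{x>0\}$, where $\rho\ge x$. For $f=h^n$ we have $g=e^{-nw}$, so these estimates and (\ref{norm}) show that $h^n\in\B_p$ for $n\le N$. Thus $Z=\operatorname{span}\{1,h,\dots,h^N\}$ is admissible. We must show that it contains every admissible subspace.

\smallskip

We first find the size of $\|C_tf\|_p$ when $f\in\B_p$ and $f(z)=O(z^{N+1})$ at the origin. For such an $f$,
\begin{align}\label{decay}
|g'(w)|+|g''(w)|\lesssim_fe^{-(N+1)x},\qquad x\ge1.
\end{align}
The rectangle $T_k=\{|x+k|\le1,\ |y|\le\eps_k\}$ contains $R_k$ and $D_k\cap U$. If $w\in T_k$ and $t\ge4$, then $B(w+t,\eps_{k-1}/4)\subset U$. Since $|g'|\lesssim\|f\|_p/\rho\le\|f\|_p/\delta$, Cauchy's estimate gives $|g'(w+t)|+|g''(w+t)|\lesssim_f\eps_{k-1}^{-2}$. Using this when $t-k<2$ and (\ref{decay}) when $t-k\ge2$, we obtain
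\begin{align}\label{core}
|g'(w+t)|+|g''(w+t)|\lesssim_f\eps_{k-1}^{-2}\,e^{-(N+1)(t-k)},\qquad w\in T_k,\quad t\ge4 .
\end{align}

By (\ref{decay}), the half-strip contributes $O_f(e^{-p(N+1)t})$ to the integral in (\ref{norm}). By (\ref{thin}) and (\ref{core}), so does the union of the sets $R_k\setminus D_k$, because
$$
\sum_{k\ge1}\eps_k^{p-1}\eps_{k-1}^{-2p}e^{p(N+1)k}=\sum_{k\ge1}\eps_{k-1}^{\beta(p-1)-2p}e^{p(N+1)k}<\infty .
$$
For $w\in D_k\cap U$, (\ref{core}) also gives
$$
|g'(w+t)-g'(t-k)|\lesssim_f\eps_{k-1}^{\beta-2}\,e^{-(N+1)(t-k)}.
$$
Hence, by Minkowski's inequality,
$$
\|C_tf\|_p=\Big(\sum_{k\ge1}\mu_k|g'(t-k)|^p\Big)^{1/p}+O_f(e^{-(N+1)t}),\qquad t\ge4.
$$
Define
$$
u(x)=e^{\gamma x}g'(x),\quad x\in\R,\qquad\text{and}\qquad S(t)=\Big(\sum_{k\ge1}k^p|u(t-k)|^p\Big)^{1/p}.
$$
By (\ref{decay}), $u(x)=O(e^{-x/2})$ as $x\to+\infty$. By (\ref{mass}) there is a constant $c$, independent of $f$, such that
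\begin{align}\label{asym}
c^{-1}S(t)-O_f(e^{-t/2})\le e^{\gamma t}\|C_tf\|_p\le cS(t)+O_f(e^{-t/2}),\qquad t\ge4.
\end{align}

\smallskip

Now let $Y$ be admissible. Replacing $Y$ by $Y+Z$, we may write $Y=Z\oplus Y_0$, where $Y_0$ is the invariant subspace of those $f\in Y$ with $f(z)=O(z^{N+1})$. Let $f\in Y_0$. By Lemma \ref{adm} and (\ref{asym}), $S$ is bounded on $[4,5]$. Together with the decay of $u$ at $+\infty$, this gives
\begin{align}\label{sum}
\sup_{0\le s\le1}\ \sum_{j\in\Z}(1+|j|)^p|u(s+j)|^p<\infty .
\end{align}
By H\"older's inequality, $\sum_j|u(s+j)|$ is a bounded function of $s\in\R$. In particular $u$ is bounded and integrable.

For a function $v$ on $\R$ put $\Lambda_v(s)=\big(\sum_{j\in\Z}|v(s+j)|^p\big)^{1/p}$, which has period $1$. By (\ref{sum}) and dominated convergence, $S(n+s)/n\to\Lambda_u(s)$ as $n\to\infty$ through the integers. For $0\le s\le1$ we have $\|C_{n+s}f\|_p\le L\|C_nf\|_p$, where $L=\sup_{0\le s\le1}\|C_s|_Y\|$. Multiplying by $e^{\gamma n}/n$ and using (\ref{asym}), we get
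\begin{align}\label{sample}
\Lambda_u(s)\le c^2e^\gamma L\,\Lambda_u(0),\qquad s\in\R .
\end{align}
The constant here is the same for all $f\in Y_0$.

Replacing $f$ by $C_tf$ replaces $u$ by $e^{-\gamma t}u(\cdot+t)$. So if $v$ is a finite linear combination of arbitrary translates of $u$, then $v(\cdot+n)$ comes from an element of $Y_0$ for every large integer $n$. Integer translation does not change $\Lambda_v$, and hence (\ref{sample}) holds for $v$. In particular $|v(x)|\le c^2e^\gamma L\,\Lambda_v(0)$ for each $x\in\R$. By the Hahn--Banach theorem in $\ell^p(\Z)$, there is a bounded sequence $\{a_j\}$, depending on $x$, such that $v(x)=\sum_ja_jv(j)$ for all such $v$. Thus
$$
u(x-y)=\sum_{j\in\Z}a_j\,u(j-y),\qquad y\in\R.
$$
Multiply by $u_1(y)=u(y)\sin2\pi y$ and integrate in $y$. We may integrate term by term, since $u_1$ is integrable and $\sum_j|u(j-y)|$ is bounded. Each integral $\int u(j-y)u(y)\sin2\pi y\,dy$ vanishes, because the substitution $y\mapsto j-y$ changes its sign. As $x$ was arbitrary, $u*u_1=0$, and so $\widehat u\,\widehat u_1=0$.

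The decay of $u$ at $+\infty$ shows that $\widehat u(\xi)=\int u(x)e^{-i\xi x}dx$ is continuous on the strip $0\le\Im\xi<1/2$ and analytic in its interior. If $u\not\equiv0$, then $\widehat u$ vanishes on no real interval. This forces $\widehat u_1=0$, so $u_1\equiv0$, and then $u\equiv0$ after all. Hence $g'$ vanishes on $\R$, and $f=0$. We conclude that $Y_0=\{0\}$ and $Y=Z$.
\end{proof}

\end{document}
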